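\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mb}{\mathcal{M}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\gomod}{\nrightarrow}
\newcommand{\sub}{\subseteq}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\demph}[1]{\textbf{\textup{#1}}}
\newcommand{\done}{\hfill\ensuremath{\Box}}
\newenvironment{prooflike}[1]{\begin{trivlist}\item\textbf{#1}\ }{\end{trivlist}}
\newenvironment{proof}{\begin{prooflike}{Proof}}{\end{prooflike}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{preexample}[thm]{Example}
\newenvironment{example}[1]{\begin{preexample}[#1]\upshape}{\end{preexample}}

\begin{document}
\sloppy

\title{Finite self-similarity:\\ recognition, dimension and Julia sets}
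\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}
Leinster showed that every compact metrizable space is defined by a possibly infinite system of self-similarity equations, and conjectured that a finite system suffices for the Julia set of any rational function. We prove that the spaces defined by finite systems are exactly those presented by finite automata. Their connected components are exactly the finite-dimensional continua; indeed, a single $n$-dimensional such space has every continuum of dimension at most $n$ as a component. The conjecture holds for geometrically finite maps, but is false in every degree $d\geq 2$.

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A self-similarity system $(\A,M)$, in the sense of Leinster~\cite{SS1}, has one equation for each object of a category $\A$. The equation says how the corresponding space is to be glued together from the others. The main classification theorem of~\cite{SS2} states that the spaces occurring in universal solutions are the compact metrizable ones. Its proof introduces new equations at every scale.

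Call a space \demph{finitely self-similar} if it occurs in the universal solution of a system whose category $\A$ is finite. Leinster left these spaces unclassified, and conjectured that they include the Julia set of every complex rational function \cite[3.8]{SS2}. The conjecture reappears in the published version~\cite{GT} and, as far as we know, has remained open. Here we classify the spaces and disprove the conjecture.

The classification is the Finite Recognition Theorem (\S\ref{sec:rec}): a Hausdorff space is finitely self-similar if and only if its points can be given addresses in such a way that a finite automaton recognizes when two addresses name the same point. Presentations of this kind have a long history. They include Fried's finitely presented dynamical systems~\cite{Fri}, Gromov's semi-Markovian spaces~\cite{CP} and Nekrashevych's limit spaces~\cite{Nek}. The closest result is that of Bandt \cite[\S4]{Ban}, who shows that an automata-generated space belongs to a finite family of spaces, each a union of copies of members of the family. A self-similarity system must also describe the overlaps of the copies, the overlaps of those, and the maps between them all. Our task is to show that this process stops. We assume no bound on the number of addresses of a point. Boundaries of hyperbolic groups and geometrically finite Julia sets then become examples (\S\ref{sec:eg}).

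There are only countably many finitely self-similar spaces, but their components are far more varied. In \S\ref{sec:dim} we prove a finite counterpart of Leinster's classification: a space is an intersection of summands of a finitely self-similar space if and only if it is compact, metrizable and finite-dimensional. One $n$-dimensional space serves for all spaces of dimension at most $n$, as the Cantor set does when $n=0$.

The conjecture is disproved in \S\ref{sec:julia}. For each $d\geq 2$, counterexamples $z^d+c$ are dense in the boundary of the connectedness locus. There are also counterexamples with no recurrent critical point in the Julia set, which is moreover a union of six copies of itself. Both proofs end by counting, so they do not single out a parameter, and we do not determine exactly which rational functions satisfy the conjecture.

We follow the notation of~\cite{SS1,SS2}, writing $m\colon b\gomod a$ for $m\in M(b,a)$. Dimension means covering dimension, and a continuum is a nonempty connected compact metrizable space.

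\section{The finite recognition theorem}
\label{sec:rec}

We use three facts from the general theory.

First \cite[\S2]{SS1}, a functor $X\colon\A\to\Set$ is nondegenerate if and only if:
\begin{description}
\item[ND1] given $f\colon a\to b$, $f'\colon a'\to b$ and elements with $fx=f'x'$, there are $g\colon c\to a$, $g'\colon c\to a'$ and $z\in Xc$ with $fg=f'g'$, $gz=x$ and $g'z=x'$;
\item[ND2] given $f,f'\colon a\to b$ and an element with $fx=f'x$, there are $g\colon c\to a$ and $z\in Xc$ with $fg=f'g$ and $gz=x$.
\end{description}
The same criterion applies to functors taking values in compact Hausdorff spaces. A module $M$ is nondegenerate if each $M(b,-)$ is.

Second \cite[3.2]{SS1}, if $X$ is nondegenerate then in $M\otimes X$,
\begin{equation}\label{eq:tensor}
m\otimes x=m'\otimes x'
\iff
\exists\, g,g',z:\ mg=m'g',\ gz=x,\ g'z=x'.
\end{equation}

Third, there is the Precise Recognition Theorem \cite[1.4]{SS2}. Let $J\colon\A\to\Top$ be nondegenerate and let $\psi\colon M\otimes J\to J$ be an isomorphism, with components $\psi_m\colon Jb\to Ja$. Then $(J,\psi^{-1})$ is the universal solution if and only if, for each object $a$,
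\begin{itemize}
\item $Ja$ is compact, and is nonempty if there is an infinite chain $\cdots\gomod a_1\gomod a$;
\item $Ja$ has a compatible metric in which the diameters of the sets $\psi_{m_1}\cdots\psi_{m_n}(Ja_n)$ tend to $0$ as $n\to\infty$, uniformly over chains $m_k\colon a_k\gomod a_{k-1}$ with $a_0=a$.
\end{itemize}

Let $\Sigma$ be a finite set. The \demph{residuals} of a subset $L\sub\Sigma^\nat$ are the sets $\{x\mid ux\in L\}$, where $u$ is a finite word. Call $L$ \demph{regular} if it is closed and has finitely many residuals. An \demph{automaton} is a finite directed graph with edges labelled in $\Sigma$ and some vertices declared initial; it \demph{accepts} the label sequences of the infinite paths starting at initial vertices. The accepted set is regular. Indeed, it is a continuous image of a compact space of paths, and its residual at $u$ is determined by the set of vertices that can be reached by reading $u$. Conversely, a regular set is accepted by the automaton of its nonempty residuals.

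A \demph{regular presentation} of a Hausdorff space $S$ is a continuous surjection $\pi\colon L\to S$, with $L$ closed in some $\Sigma^\nat$, whose \demph{kernel}
\[
R=\{(x,y)\in L\times L\mid \pi x=\pi y\}\sub(\Sigma\times\Sigma)^\nat
\]
is regular.

\begin{thm}[Finite Recognition Theorem]\label{thm:rec}
A space is finitely self-similar if and only if it is Hausdorff and has a regular presentation.
\end{thm}

We start with the easier half.

\begin{propn}\label{propn:onlyif}
Let $(\A,M)$ be a self-similarity system with $\A$ finite and with universal solution $(I,\psi^{-1})$. Then each $Ia$ is Hausdorff and has a regular presentation.
\end{propn}

\begin{proof}
Let $\Sigma$ be the finite set of module elements and $L_a\sub\Sigma^\nat$ the set of infinite chains $m=(m_1,m_2,\ldots)$, where $m_k\colon a_k\gomod a_{k-1}$ and $a_0=a$. By the Precise Recognition Theorem, $Ia$ is metrizable, $\bigcap_n\psi_{m_1}\cdots\psi_{m_n}(Ia_n)$ has exactly one element $\pi(m)$, and $\pi\colon L_a\to Ia$ is continuous. It is surjective because $\psi$ is.

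We claim that $\pi(m)=\pi(m')$ if and only if there are a chain $p_k\colon c_k\gomod c_{k-1}$ in $L_a$ and maps $g_k\colon c_k\to a_k$, $g'_k\colon c_k\to a'_k$ such that
\begin{equation}\label{eq:ladder}
g_0=g'_0=1_a,\qquad m_kg_k=g_{k-1}p_k,\qquad m'_kg'_k=g'_{k-1}p_k\qquad(k\geq1).
\end{equation}
If (\ref{eq:ladder}) holds then $\psi_{p_1}\cdots\psi_{p_k}=\psi_{m_1}\cdots\psi_{m_k}\circ Ig_k$ for all $k$. So $\pi(p)=\pi(m)$, and likewise $\pi(p)=\pi(m')$.

For the converse put $x_k=\pi(m_{k+1},m_{k+2},\ldots)\in Ia_k$, so that $x_k=\psi_{m_{k+1}}x_{k+1}$, and define $x'_k$ similarly. We construct the data recursively, together with points $z_k\in Ic_k$ satisfying $g_kz_k=x_k$ and $g'_kz_k=x'_k$. Begin with $z_0=x_0=x'_0$. Given $z_k$, write $z_k=\psi_qz$ for some module element $q$. Then $g_kq\otimes z=m_{k+1}\otimes x_{k+1}$, so (\ref{eq:tensor}) gives $h,g,z'$ with
\[
g_kqh=m_{k+1}g,\qquad hz'=z,\qquad gz'=x_{k+1}.
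\]
Next, $g'_kqh\otimes z'=m'_{k+1}\otimes x'_{k+1}$, so (\ref{eq:tensor}) gives $h',g',z''$ with
\[
g'_kqhh'=m'_{k+1}g',\qquad h'z''=z',\qquad g'z''=x'_{k+1}.
\]
Take $p_{k+1}=qhh'$, $g_{k+1}=gh'$, $g'_{k+1}=g'$ and $z_{k+1}=z''$. This proves the claim.

The kernel of $\pi$ is therefore accepted by the following automaton. Its vertices are the pairs $(g,g')$ of maps in $\A$ with a common domain, and $(1_a,1_a)$ is initial. There is an edge labelled $(m,m')$ from $(g,g')$ to $(h,h')$ when $mh=gp$ and $m'h'=g'p$ for some module element $p$.
\done
\end{proof}

Now fix a regular presentation $\pi\colon L\to S$ with kernel $R$. As a Hausdorff continuous image of $L$, the space $S$ is compact and metrizable; choose a metric. We will find a compact space $T$ containing a model of every piece of $S$, and a finite set of partial homeomorphisms of $T$ recording all the overlaps. Their domains will be the objects of $\A$.

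Partial functions are identified with their graphs, so they can be composed, intersected and compared by inclusion. The identity on a subset $Y$ is written $1_Y$. Composition of partial injections distributes on both sides over unions and binary intersections.

For a word $u$ of length $|u|$, let $\pi_u$ be the partial function $x\mapsto\pi(ux)$. Its image $S_u$ is a \demph{piece of level} $|u|$. By uniform continuity, the largest diameter of a piece of level $n$ tends to $0$. The residuals of $R$ are the sets
\[
R_{u,v}=\{(x,y)\mid(ux,vy)\in R\}\qquad(|u|=|v|).
\]
The \demph{type} of $u$ is the pair $\bigl(R_{u,u},\{R_{u,v}\mid |v|=|u|\}\bigr)$. There are finitely many types.

If $u$ has type $\tau$, the quotient of $\dom\pi_u$ by $R_{u,u}$ depends only on $\tau$. Call it $T_\tau$; then $\pi_u$ induces a homeomorphism $e_u\colon T_\tau\to S_u$. Put $T=\sum_\tau T_\tau$ and regard $e_u$ as a partial injection from $T$ to $S$. The partial function $e_u^{-1}\pi_v$ sends $y$ to the class $\{x\mid(x,y)\in R_{u,v}\}$ whenever this is nonempty. Hence
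\[
N_\tau=\{e_u^{-1}\pi_v\mid |v|=|u|\}
\]
is a finite set which is \emph{the same for all words $u$ of type $\tau$}.

A \demph{transition} is a partial injection of $T$ of the form $e_v^{-1}e_u$ with $|u|=|v|$. Let $G$ be the smallest set containing the transitions and closed under composition and binary intersection. It is closed under inverses too. Its members have compact graphs, so are continuous with compact domains.

\begin{lemma}\label{lemma:finite}
$G$ is finite.
\end{lemma}

\begin{proof}
By distributivity, each member of $G$ is an intersection of composites of transitions. It is enough to show that there are finitely many composites.

Let $N_\tau^+$ consist of the partial functions $1_Y\nu$, where $\nu\in N_\tau$ and $Y$ is an intersection of images of members of $N_\tau$. This set is finite. For \emph{any} $u$ of type $\tau$, its members are the partial functions $e_u^{-1}1_Z\pi_v$, where $|v|=|u|$ and $Z$ is an intersection of pieces of level $|u|$. If $|w|=|u|$ then
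\[
(e_w^{-1}e_u)(e_u^{-1}1_Z\pi_v)=e_w^{-1}1_{Z\cap S_u}\pi_v,
\]
while $(e_w^{-1}e_u)\nu=\emptyset$ for $\nu\in N^+_{\tau'}$ with $\tau'\neq\tau$. So each composite $g$ of transitions acts by $\nu\mapsto g\nu$ on the finite set $\{\emptyset\}\cup\bigcup_\tau N_\tau^+$. The images of the members of this set cover $T$, so the action determines $g$.
\done
\end{proof}

We next pass from one level to the next. For letters $i$ and $j$, the set $R_{ui,vj}$ is the residual of $R_{u,v}$ at $(i,j)$. So the type of $ui$ depends only on $i$ and the type $\tau$ of $u$. The same is true of
\[
\phi_{\tau,i}=e_u^{-1}e_{ui}\colon\ [x]\mapsto[ix].
\]
Let $\Phi$ be the finite set of these partial injections of $T$. We have $e_u\phi_{\tau,i}=e_{ui}$ and $\bigcup_{\phi\in\Phi}\phi\phi^{-1}=1_T$.

\begin{lemma}\label{lemma:descent}
If $g\in G$ and $\phi,\phi'\in\Phi$ then $\phi'^{-1}g\phi$ is a union, possibly empty, of members of $G$.
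\end{lemma}

\begin{proof}
If $g=e_v^{-1}e_u$ then $\phi'^{-1}g\phi$ is either empty or a transition $e_{vj}^{-1}e_{ui}$. The property passes to intersections by distributivity, and to composites because
\[
\phi'^{-1}g_1g_2\phi=\bigcup_{\chi\in\Phi}(\phi'^{-1}g_1\chi)(\chi^{-1}g_2\phi).
\]
\done
\end{proof}

Call $Y\sub T_\tau$ \demph{$n$-small} if $Y\sub\nu(w\Sigma^\nat)$ for some $\nu\in N_\tau$ and some word $w$ of length $n$. For any $u$ of type $\tau$, this says exactly that $e_uY$ lies in a piece of level $|u|+n$. In particular, $T_\tau$ is $0$-small.

\begin{lemma}\label{lemma:small}
If $Y$ is $n$-small then $gY$ is $n$-small for all $g\in G$, and $\phi Y$ is $(n+1)$-small for all $\phi\in\Phi$.
\end{lemma}

\begin{proof}
For a transition $g=e_v^{-1}e_u$ we have $e_vgY\sub e_uY$, and every member of $G$ is contained in a composite of transitions. For $\phi=\phi_{\tau,i}$ and $u$ of type $\tau$, we have $e_u\phi Y=e_{ui}Y$.
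\done
\end{proof}

We can now define the system. An object of $\A$ is a nonempty subset $D\sub T$ with $1_D\in G$. Each object is compact and lies in a single $T_\tau$. The domain of any nonempty $g\in G$ is an object, since $g^{-1}g=1_{\dom g}$. Put
\begin{align*}
\A(B,D)&=\{g\in G\mid \dom g=B,\ gB\sub D\},\\
M(B,D)&=\{m\in G\Phi G\mid \dom m=B,\ mB\sub D\},
\end{align*}
where $G\Phi G$ is the set of composites $g\phi g'$ with $g,g'\in G$ and $\phi\in\Phi$. Composition in $\A$, and both actions on $M$, are composition of functions. Let $J\colon\A\to\Top$ be the inclusion, and define $\psi\colon M\otimes J\to J$ by $\psi_m=m$.

\begin{lemma}
$(\A,M)$ is a self-similarity system with $\A$ finite, and $J$ is nondegenerate.
\end{lemma}

\begin{proof}
Finiteness follows from Lemma~\ref{lemma:finite}. We treat $J$ and $M(B,-)$ together. An element $x$ of either functor at $D$ is a function into $D$ with nonempty image, a point being regarded as a function on a one-point set. If that image lies in an object $P\sub D$, then $x$ is also an element at $P$.

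Suppose that $fx=f'x'$. Put $g'=f'^{-1}f$ and $P=\dom g'$. The image of $x$ lies in $P$, so $P$ is an object, and \textbf{ND1} holds with $g=1_P$ and $z=x$. If $fx=f'x$, take $P=\dom(f\cap f')$; then \textbf{ND2} holds with $g=1_P$ and $z=x$.
\done
\end{proof}

\begin{propn}\label{propn:univ}
$\psi$ is invertible, and $(J,\psi^{-1})$ is the universal solution of $(\A,M)$.
\end{propn}

\begin{proof}
Each $\psi\colon(M\otimes J)D\to D$ is a continuous map from a compact space to a Hausdorff space, so it is invertible if it is bijective.

Let $t\in D$, and write $t=\phi t'$ with $\phi\in\Phi$. The partial identity $\phi^{-1}1_D\phi$ is defined at $t'$. By Lemma~\ref{lemma:descent} it contains some $1_B\in G$ with $t'\in B$. Then $m=1_D\phi1_B$ belongs to $M(B,D)$ and $mt'=t$. So $\psi$ is surjective.

Let $m\in M(B,D)$ and $m'\in M(B',D)$, with $mt=m't'$. By Lemma~\ref{lemma:descent}, $m'^{-1}m$ is a union of members of $G$; choose one, $g$, with $gt=t'$. Put $P=\dom g$. The maps $1_P\colon P\to B$ and $g\colon P\to B'$ satisfy $m1_P=m'g$, so
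\[
m\otimes t=m1_P\otimes t=m'g\otimes t=m'\otimes t'.
\]
So $\psi$ is injective.

It remains to apply the Precise Recognition Theorem. Each $JD=D$ is compact and nonempty. If $D\sub T_\tau$, choose $u$ of type $\tau$ and metrize $D$ through $e_u$. For any chain $m_k\colon D_k\gomod D_{k-1}$ with $D_0=D$, the set $m_1\cdots m_nD_n$ is $n$-small by Lemma~\ref{lemma:small}. Its diameter is thus at most the largest diameter of a piece of level $|u|+n$, which tends to $0$.
\done
\end{proof}

If $S$ is nonempty and $\tau$ is the type of the empty word $u$, then $1_{T_\tau}=e_u^{-1}e_u\in G$. So $T_\tau$ is an object of $\A$ and $JT_\tau\cong S$. The empty space arises from the one-object discrete system with empty module. Together with Proposition~\ref{propn:onlyif}, this proves Theorem~\ref{thm:rec}.

\section{Examples}
\label{sec:eg}

\begin{example}{Summands}\label{eg:summand}
A \demph{summand} of a space is an open and closed subset. If $\pi\colon L\to S$ is a regular presentation and $Y$ is a summand of $S$, then membership of $\pi^{-1}Y$ depends only on a bounded number of initial letters. Beyond that length, each residual of the kernel of $\pi^{-1}Y\to Y$ is empty or a residual of the kernel of $\pi$. So summands of finitely self-similar spaces are finitely self-similar.
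\end{example}

\begin{example}{Hyperbolic groups}
A semi-Markovian space~\cite{CP} has a presentation whose kernel is the intersection of a subshift of finite type with a set defined by conditions on finitely many coordinates. Such a kernel is regular. The boundary of a hyperbolic group is semi-Markovian (\cite{CP} in the torsion-free case, \cite[Theorem~0.3]{Paw} in general), and so is finitely self-similar.
\end{example}

\begin{example}{Limit spaces}\label{eg:limit}
A contracting self-similar group over $\Sigma$ has a finite nucleus. Its limit space is the metrizable quotient of $\Sigma^\nat$ in which $(x_1,x_2,\ldots)$ and $(y_1,y_2,\ldots)$ are identified when there are $h_0,h_1,\ldots$ in the nucleus with $h_n(x_n)=y_n$ and $h_n|_{x_n}=h_{n-1}$ for all $n\geq1$ \cite[\S3.6]{Nek}. This describes an automaton whose vertices, all initial, are the elements of the nucleus. So limit spaces are finitely self-similar.
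\end{example}

A rational function of degree at least $2$ is \demph{geometrically finite} if every critical point in its Julia set has finite forward orbit. It is \demph{subhyperbolic} if, in addition, it has no parabolic cycle.

\begin{cor}[Geometrically finite Julia sets]\label{cor:gf}
The Julia set of a geometrically finite rational function is finitely self-similar.
\end{cor}

\begin{proof}
By Cui and Tan \cite[Theorems 1.3 and 1.4]{CT}, it is homeomorphic to the Julia set of a subhyperbolic rational function. The iterated monodromy group of a subhyperbolic function is contracting, with limit space homeomorphic to the Julia set (\cite[5.5.3, 6.4.4]{Nek}; see~\cite{MNZ} for the case of infinite postcritical set). Now apply Example~\ref{eg:limit}.
\done
\end{proof}

Finite graphs describing the codings of subhyperbolic Julia sets were also found by Kameyama~\cite{Kam}.

\section{Spaces of finite dimension}
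\label{sec:dim}

How much of the classification in \cite[3.1]{SS2} survives when only finitely many equations are allowed? If we may also intersect summands, then only the infinite-dimensional spaces are lost.

\begin{thm}[Finite-dimensional spaces]\label{thm:dim}
A space is homeomorphic to an intersection of summands of a finitely self-similar space if and only if it is compact, metrizable and finite-dimensional. It is homeomorphic to a connected component of a finitely self-similar space if and only if it is a finite-dimensional continuum.
\end{thm}

Necessity comes from the next result. The use of a metrization lemma to bound dimension is borrowed from the theory of expansive maps; compare~\cite{Fat}.

\begin{propn}\label{propn:findim}
Every finitely self-similar space is finite-dimensional.
\end{propn}

\begin{proof}
Take a regular presentation of the space $S$, with notation as in \S\ref{sec:rec}. Let $V_n$ be the union of the sets $S_u\times S_v$ for which $|u|=|v|=n$ and $S_u\cap S_v\neq\emptyset$. These relations are reflexive, symmetric and decreasing. Also $V_0=S\times S$, and $\bigcap_nV_n$ is the diagonal. Let $Q$ be the number of residuals of $R$, and put $\ell=Q^5$. We show that
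\[
V_{n+\ell}\circ V_{n+\ell}\circ V_{n+\ell}\sub V_n.
\]

A pair in the left-hand side lies in $S_{w_1}\times S_{w_6}$ for some words $w_1,\ldots,w_6$ of length $n+\ell$ whose consecutive pieces meet. Write $w^t$ for the prefix of $w$ of length $t$. The five residuals $R_{w_i^t,w_{i+1}^t}$ are nonempty, and the list of them is the same at two values $t<t'$ in $\{n,\ldots,n+\ell\}$. Write $w_i^{t'}=w_i^tv_i$ and put $x_i=w_i^tv_iv_iv_i\cdots$. Then $R$ has nonempty residuals at arbitrarily long prefixes of $(x_i,x_{i+1})$. Since $R$ is closed, $(x_i,x_{i+1})\in R$. So $\pi x_1=\pi x_6$ lies in both $S_{w_1^n}$ and $S_{w_6^n}$, giving the inclusion.

The metrization lemma \cite[6.12]{Kel} now provides a pseudometric $\rho$ with
\[
V_{j\ell}\sub\{\rho<2^{-j}\}\sub V_{(j-1)\ell}\qquad(j\geq1).
\]
It is a metric, as $\bigcap_nV_n$ is the diagonal. The pieces of a given level containing a given point cover a neighbourhood of it, so the identity $S\to(S,\rho)$ is continuous, hence a homeomorphism. For each $j$, the space $S$ is covered by $|\Sigma|^{j\ell}$ pieces of $\rho$-diameter at most $2^{-j}$. Its Hausdorff dimension is therefore finite, and this bounds its covering dimension \cite[Ch.~VII]{HW}.
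\done
\end{proof}

For sufficiency, fix $n\geq0$ and put $k=2n+1$. Let $\Delta\sub\{0,1,2\}^k$ be the set of vectors with at most $n$ coordinates equal to $1$. The \demph{Menger space} $K_n$ is the image of
\[
\val\colon\Delta^\nat\to[0,1]^k,\qquad \val x=\sum_{t\geq0}3^{-t-1}x_t.
\]
It has dimension $n$ and contains a copy of every compact metrizable space of dimension at most $n$ \cite[\S1.11]{Eng}.

\begin{thm}[Universal space]\label{thm:universal}
There are a Cantor set $\Omega$ and an $n$-dimensional finitely self-similar space $U_n\sub\Omega\times K_n$ such that every closed subset of $K_n$ is the fibre of $U_n$ over some point of $\Omega$.
\end{thm}

A point of $\Omega$ will be a list of cubes to be deleted from $K_n$. The difficulty is that an automaton cannot remember the position of a point for long enough to compare it with the cubes. We therefore let each point record the list \emph{relative to its own position}. Whether the point is to be deleted can then be read from a single digit. Two addresses of one point carry different records, but these differ only by additions of $0$ or $\pm1$, which an automaton can check.

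\begin{proof}
For $x\in\Delta^\nat$ put $X_t=\sum_{r<t}3^{t-1-r}x_r\in\{0,\ldots,3^t-1\}^k$. The cubes
\[
Q_t(x)=3^{-t}(X_t+[0,1]^k)
\]
decrease to the point $\val x$. So $\val x=\val x'$ if and only if $X_t-X'_t\in\{-1,0,1\}^k$ for all $t$.

Let $E=\{0,1,2\}^{2k}$ and $\Omega=\{0,1\}^\nat\times E^\nat$. A sequence $b\in\{0,1\}^\nat$ cuts $\nat$ into intervals, called \demph{blocks}: position $t$ ends a block when $b_t=1$. There may be a final infinite block. Given $b$ and $x$, relate sequences $y,z\in E^\nat$ by requiring that for all $t$,
\begin{equation}\label{eq:add}
\sum_{r=s}^t3^{r-s}y_r\equiv(X_s,-X_s)+\sum_{r=s}^t3^{r-s}z_r\pmod{3^{t-s+1}},
\end{equation}
where $s$ is the first position in the block containing $t$. This is addition in base $3$, least significant digit first, begun afresh in each block. So each of $y$ and $z$ determines the other, and $z_t$ depends only on the entries of $b,x,y$ up to position $t$.

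Let $\Sigma$ be the set of $(\beta,\xi,\eta)\in\{0,1\}\times\Delta\times E$ with $(\beta,\eta)\neq(1,0)$. We have a continuous map
\[
\pi\colon\Sigma^\nat\to\Omega\times K_n,\qquad \pi(b,x,y)=((b,z),\val x).
\]
Define $U_n$ to be its image.

\paragraph*{Claim} The kernel of $\pi$ is regular.

\paragraph*{Proof}
Put $\delta_t=X_t-X'_t$. Then $\pi(b,x,y)=\pi(b',x',y')$ if and only if $b=b'$ and, for all $t$,
\begin{equation}\label{eq:kernel}
\delta_t\in\{-1,0,1\}^k,\qquad
\sum_{r=s}^t3^{r-s}(y_r-y'_r)\equiv(\delta_s,-\delta_s)\pmod{3^{t-s+1}}.
\end{equation}
Take the automaton with vertices $(\delta,\kappa)\in\{-1,0,1\}^k\times\{-1,0,1\}^{2k}$ and initial vertex $(0,0)$. It has an edge labelled $((\beta,\xi,\eta),(\beta,\xi',\eta'))\in\Sigma^2$ from $(\delta,\kappa)$ to $(\delta^+,\kappa^+)$ when
\[
\delta^+=3\delta+\xi-\xi',\qquad
\kappa-\eta+\eta'\in3\Z^{2k},\qquad
\kappa^+=\begin{cases}(\kappa-\eta+\eta')/3&\text{if }\beta=0,\\(\delta^+,-\delta^+)&\text{if }\beta=1.\end{cases}
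\]
The coordinates of $(\kappa-\eta+\eta')/3$ automatically lie in $[-1,1]$. By induction, the only vertex that can be reached after $t$ letters is $(\delta_t,\kappa_t)$, where
\[
3^{t-s}\kappa_t=(\delta_s,-\delta_s)-\sum_{r=s}^{t-1}3^{r-s}(y_r-y'_r).
\]
So the path continues forever exactly when $b=b'$ and (\ref{eq:kernel}) holds for all $t$.

\paragraph*{Claim} Every closed set $F\sub K_n$ is a fibre of $U_n$.

\paragraph*{Proof}
Choose $b$ so that the blocks are $\{s,\ldots,2s\}$ for $s=0,1,3,7,\ldots$. Consider the cubes of the form $Q_t(x)$ that miss $F$. There are countably many, so we can assign to each its own block, with $s\geq t$. If a block is assigned to a cube $Q$, write $Q=3^{-s}\prod_i[a_i,a'_i]$ with $a,a'\in\{0,\ldots,3^s\}^k$. For any other block put $a=a'=0$. On each block, let $z$ be the sequence of digits of $(-a,a'-\mathbf1)$ modulo $3^{s+1}$, where $\mathbf1=(1,\ldots,1)$.

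Given $x\in\Delta^\nat$, the sequence $y$ determined by (\ref{eq:add}) consists, on that block, of the digits of
\[
(X_s-a,\ a'-\mathbf1-X_s)\pmod{3^{s+1}}.
\]
Each coordinate of this vector lies in $[-3^s,3^s)$, so its most significant digit is $0$ if it is nonnegative and $2$ otherwise. Thus $y_{2s}=0$ if and only if the block is assigned to a cube containing $Q_s(x)$. Now $(b,x,y)\in\Sigma^\nat$ exactly when this happens for no block. If $\val x\in F$ then it never happens. If $\val x\notin F$ then some $Q_t(x)$ misses $F$, and it happens for the block assigned to $Q_t(x)$. So the fibre over $(b,z)$ is $F$.

\medskip
By the first claim and Theorem~\ref{thm:rec}, $U_n$ is finitely self-similar. It lies in the $n$-dimensional space $\Omega\times K_n$ and, by the second claim, contains a copy of $K_n$. So it has dimension $n$.
\done
\end{proof}

Each fibre of $U_n$ is the intersection of the inverse images of a decreasing sequence of summands of $\Omega$. A nonempty connected fibre is a component, since $\Omega$ is totally disconnected. With Proposition~\ref{propn:findim}, this proves Theorem~\ref{thm:dim}. By Example~\ref{eg:summand}, the summands being intersected are themselves finitely self-similar.

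In dimension $0$ more is true: every nonempty compact metrizable space of that dimension is a retract of the Cantor set \cite[4.5]{SS2}. This already fails in dimension $1$, whatever finitely self-similar space is put in place of the Cantor set.

\begin{example}{Solenoids}
For a set $\Pi$ of primes, let $S_\Pi$ be the Pontryagin dual of $\Z[1/p\mid p\in\Pi]$. It is a one-dimensional continuum, with that group as its first \v Cech cohomology. Suppose it is a retract of a compact metrizable space $U$. Then the group is a direct summand of the countable group $\check H^1(U;\Z)$, and $\Pi$ is the set of primes dividing one particular element of $\check H^1(U;\Z)$, namely the image of $1$. So each $U$ admits only countably many $\Pi$. Hence all but countably many of the $S_\Pi$ are retracts of no finitely self-similar space.
\end{example}

\section{Julia sets}
\label{sec:julia}

Up to isomorphism there are countably many finite self-similarity systems, each with at most one universal solution. So in any family of pairwise non-homeomorphic spaces, all but countably many fail to be finitely self-similar. This is how Leinster shows that the finitely self-similar spaces do not exhaust the compact metrizable ones \cite[\S3]{SS2}. We construct two such families consisting of Julia sets.

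Fix $d\geq2$ and put $f_c(z)=z^d+c$. Let $\Mb$ be the set of $c$ for which the Julia set $J(f_c)$ is connected; when $d=2$ this is the Mandelbrot set.

\begin{thm}[Failure of the conjecture]\label{thm:false}
Every open set meeting $\partial\Mb$ contains continuum many $c\in\partial\Mb$ for which $J(f_c)$ is not finitely self-similar.
\end{thm}

We will tell Julia sets apart by the numbers of components into which a single point can cut them. The parameters are limits of cascades of satellite bifurcations, like those used by Douady and Hubbard to produce Julia sets that are not locally connected (see~\cite{Sor}).

The \demph{portrait} of a repelling or parabolic cycle lists, for each point of the cycle, the angles of the external rays landing there. Its \demph{valence} is the number of rays at each point. Below, $P$ ranges over portraits of valence $v(P)\geq2$. We need the following standard facts, for which see \cite{Mil} when $d=2$ and \cite{EMS} in general.
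\begin{description}
\item[M1] To each $P$ belong two parameter rays, whose angles bound an arc of length at most $1/v(P)$, landing at a common point $r_P\in\partial\Mb$. With $r_P$ they bound an open set $W_P$, the \demph{wake}, which contains just those parameter rays with angles inside the arc. The map $f_c$ has a repelling cycle with portrait $P$ if and only if $c\in W_P$, and a parabolic one if and only if $c=r_P$.
\item[M2] Each $f_c$ has at most one non-repelling cycle in $\mathbb C$, and if it has one then $c$ lies in the closure of a hyperbolic component of $\Mb$. The boundaries of the hyperbolic components are dense in $\partial\Mb$.
\item[M3] Each $r_P$ lies on the boundary of a hyperbolic component $H_P\sub W_P$, and is called its root. Every hyperbolic component is of this form except the one containing $0$, which lies in no wake.
\item[M4] On a hyperbolic component $H$, the multiplier of the attracting cycle extends continuously to a covering map from $\partial H$ to the unit circle, taking the root to $1$. A point of $\partial H$ at which it is a primitive $q$th root of unity, $q\geq3$, is $r_P$ for some $P$ with $v(P)=q$.
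\end{description}
It follows that $r_P$ determines $P$ and lies in no hyperbolic component. Also, since $\partial W_P\cap\Mb=\{r_P\}$,
\begin{equation}\label{eq:wake}
\text{a connected subset of $\Mb\setminus\{r_P\}$ that meets $W_P$ lies in $W_P$.}
\end{equation}

\begin{lemma}\label{lemma:bounded}
For each hyperbolic component $H$, the portraits $P$ with $H\sub W_P$ have bounded valence.
\end{lemma}

\begin{proof}
By \textbf{M3} we may assume that $H=H_{P'}$. If $H\sub W_P$ and $P\neq P'$ then $r_{P'}\in W_P$, so both parameter rays of $P'$ lie in $W_P$. Their angles are distinct and at most $1/v(P)$ apart, which bounds $v(P)$.
\done
\end{proof}

For a space $S$, let $\mathrm{Br}(S)$ be the set of primes $q$ such that $S\setminus\{x\}$ has exactly $q$ components for some $x\in S$. This is a topological invariant.

\begin{lemma}\label{lemma:branch}
Let $c\in\Mb$, and suppose that all cycles of $f_c$ in $\mathbb C$ are repelling. Then a prime $q>2^d$ belongs to $\mathrm{Br}(J(f_c))$ if and only if $q=v(P)$ for some $P$ with $c\in W_P$.
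\end{lemma}

\begin{proof}
By Sullivan's theorem and the classification of periodic Fatou components, $f_c$ has no bounded Fatou component. So $J(f_c)$ is a full continuum. In a full continuum, the complement of a point has exactly $q$ components ($2\leq q<\infty$) if and only if exactly $q$ external rays land at the point \cite[\S6.1]{McM}. With \textbf{M1}, this proves `if'.

Conversely, suppose that exactly $q$ rays land at $x$. At most $2^d$ rays land at a point with infinite forward orbit~\cite{Kiw}, so the orbit of $x$ reaches a cycle. The number of rays landing at a point $z$ is the number landing at $f_c(z)$ multiplied by the local degree at $z$, which is $1$ or $d$. As $q$ is a prime greater than $d$, the cycle has valence $q$. Now apply \textbf{M1}.
\done
\end{proof}

\begin{prooflike}{Proof of Theorem~\ref{thm:false}}
By \textbf{M2} and \textbf{M4}, the given open set contains a root $r_0=r_{P_0}$, and hence a closed disc about $r_0$ of some radius $\varepsilon>0$. By Lemma~\ref{lemma:bounded}, choose $q_0\geq2^d$ such that $v(P)\leq q_0$ whenever $H_{P_0}\sub W_P$.

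We choose $P_1,P_2,\ldots$ recursively, writing $r_k,H_k,W_k$ for $r_{P_k},H_{P_k},W_{P_k}$. By \textbf{M4}, for every sufficiently large prime $q_k>q_{k-1}$ there is a portrait $P_k$ with
\[
v(P_k)=q_k,\qquad r_k\in\partial H_{k-1},\qquad |r_k-r_{k-1}|\leq2^{-k}\varepsilon:
\]
take a point of $\partial H_{k-1}$ near its root where the multiplier is $e^{2\pi i/q_k}$. There are infinitely many choices at each step, so continuum many sets $\{q_1,q_2,\ldots\}$ arise. In each case $c=\lim r_k$ lies in the disc and in $\partial\Mb$. It suffices to prove that
\begin{equation}\label{eq:br}
\{q\in\mathrm{Br}(J(f_c))\mid q>q_0\}=\{q_1,q_2,\ldots\}.
\end{equation}

The $P_k$ have distinct valences, so the $r_k$ are distinct. The set
\[
A_k=H_k\cup\{r_{k+1}\}\cup H_{k+1}\cup\{r_{k+2}\}\cup\cdots
\]
is connected, meets $W_k$, omits $r_k$, and has $c$ in its closure. By (\ref{eq:wake}), $c\in W_k$ unless $c=r_k$, and that can happen for at most one $k$. If $f_c$ had a non-repelling cycle then $c$ would lie in the closure of a hyperbolic component $H$. Then $H$ would meet, and so lie in, infinitely many $W_k$, contrary to Lemma~\ref{lemma:bounded}. So all cycles of $f_c$ are repelling, and $c\in W_k$ for every $k$.

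Suppose, on the other hand, that $c\in W_P$. Then $A_0$ meets $W_P$. By (\ref{eq:wake}), either $A_0\sub W_P$, in which case $v(P)\leq q_0$, or $r_P\in A_0$, in which case $P=P_k$ for some $k\geq1$. Equation~(\ref{eq:br}) now follows from Lemma~\ref{lemma:branch}.
\done
\end{prooflike}

These polynomials are infinitely renormalizable, and one might hope to rescue the conjecture by excluding such behaviour. The natural class to try after the subhyperbolic maps is that of the \demph{semihyperbolic} maps: those with no parabolic cycle and no recurrent critical point in the Julia set. The conjecture fails there too.

\begin{thm}[Semihyperbolic counterexamples]\label{thm:necklace}
There are continuum many $\lambda$ such that $z^3+\lambda z^{-3}$ is semihyperbolic and its Julia set is a union of six homeomorphic copies of itself, any two having at most one point in common, but is not finitely self-similar.
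\end{thm}

The six copies form a ring. We show that the topology determines the points at which they are joined, and from these the itinerary of the critical orbit. The idea of recognizing the critical points by how they disconnect the Julia set is due to Devaney, Moreno Rocha and Siegmund~\cite{DMS}, who treated finite critical orbits. For recent rigidity results on such gaskets, see~\cite{Gas}.

Let $\theta=\sum_{k\geq0}t_k3^{-k-1}$, where
\[
(t_0,t_1,t_2,\ldots)=(0,0,1,\epsilon_1,1,\epsilon_2,1,\epsilon_3,\ldots),\qquad\epsilon_i\in\{0,1\}.
\]
Then $0<\theta\leq1/18$, while the fractional part $\theta_k$ of $3^k\theta$ lies in $[1/9,1/2]$ for all $k\geq1$. In particular, $\theta$ is not periodic under tripling.

The odd function $f(z)=z^3+\lambda z^{-3}$ has critical values $\infty$ and $\pm v$, where $v^2=4\lambda$. Let $B$ be the immediate basin of $\infty$. By Qiu, Roesch, Wang and Yin \cite[Theorems 1.3 and 3.1, Lemma 4.7]{QRWY}, building on~\cite{QWY}, the non-periodicity of $\theta$ lets us choose $\lambda\neq0$ so that $\partial B$ is a Jordan curve and the ray of angle $\theta/2$ in $B$ lands at $v$. The B\"ottcher coordinate then gives a homeomorphism $\gamma\colon\mathbb R/\Z\to\partial B$ with
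\[
f\gamma(t)=\gamma(3t),\qquad\gamma(t+\tfrac12)=-\gamma(t),\qquad\gamma(\theta/2)=v.
\]
Write $J=J(f)$, put $c_j=\gamma((\theta+j)/6)$ for $j\in\Z/6$, and let $C=\{c_0,\ldots,c_5\}$. We have $f(c_j)=(-1)^jv$ and $f(z)\mp v=z^{-3}(z^3\mp v/2)^2$. So $C=f^{-1}\{\pm v\}$ is the set of critical points other than $0$ and $\infty$, and each has local degree $2$.

\begin{lemma}[The ring]\label{lemma:ring}
$J$ is the union of closed sets $J_j$ \textup{(}$j\in\Z/6$\textup{)}, each mapped homeomorphically onto $J$ by $f$. We have $J_{j-1}\cap J_j=\{c_j\}$, and the sets are otherwise disjoint. Moreover, $J_j\cap\partial B$ is the arc $\gamma[(\theta+j)/6,(\theta+j+1)/6]$.
\end{lemma}

\begin{proof}
The Jordan domain $D$ complementary to $\overline B$ contains no critical value, so $f$ has six inverse branches on it. Each extends continuously to $\overline D$, since its cluster set at a boundary point is connected and finite. By counting the preimages of nearby points of $D$, we see that a point of $f^{-1}\overline D$ lies in as many of the six images of $\overline D$ as its local degree. Each image contains exactly two points of $C$.

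The open arc from $c_j$ to $c_{j+1}$ contains no critical point, so the images partition it into relatively closed sets. It therefore lies in one image, which contains $c_j$ and $c_{j+1}$. Different $j$ give different images. Let $J_j$ be the image of $J\sub\overline D$ under the corresponding branch. The assertions follow, since $f^{-1}J=J$.
\done
\end{proof}

Modulo $3$ we have $3^{k+1}\theta-\theta\equiv t_k+(\theta_{k+1}-\theta)$, and $\theta_{k+1}-\theta\in[1/18,1/2]$. Since $f^kv=\gamma(3^k\theta/2)$, this has two consequences. The points $\pm f^kv$ ($k\geq0$) stay a definite distance from $C$; and, for either sign,
\begin{equation}\label{eq:itin}
\pm f^kv\in J_0\cup J_3\iff t_k=0.
\end{equation}
Also $v\in J_0$ and $-v\in J_3$. Thus no point of $C$ is recurrent, and no orbit visits $C$ twice. The other critical points map to $\infty$, so none is available for a parabolic basin, and $f$ is semihyperbolic.

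Call a two-point subset of $J$ a \demph{cut pair} if its complement is disconnected.

\begin{lemma}\label{lemma:cut}
$C$ is the only six-point subset of $J$ all of whose two-point subsets are cut pairs. The sets $J_j$ are the closures of the components of $J\setminus C$.
\end{lemma}

\begin{proof}
Put $\Gamma_k=f^{-k}(\partial B)$. These sets increase, and their union $\Gamma$ is dense in $J$. By Lemma~\ref{lemma:ring}, $\Gamma_{k+1}$ is a ring of six copies of $\Gamma_k$ joined at the points of $C$. By induction, each $\Gamma_k$ is connected and remains so when one point is removed. The same is therefore true of $\Gamma$ and of $J$. It also follows that every cut pair lies in $\Gamma$.

\paragraph*{Claim} A cut pair $Z\not\sub C$ lies in some $J_j$, and $fZ$ is a cut pair.

\paragraph*{Proof}
Removing $Z$ leaves at least five of the six junctions of the ring, so some $J_j\setminus Z$ must be disconnected. As $J_j\cong J$ has no cut point, $Z\sub J_j$. Now apply the homeomorphism $f\colon J_j\to J$.

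\paragraph*{Claim} If $Z$ is a cut pair then $f^kZ\sub C$ for some $k\geq0$.

\paragraph*{Proof}
Otherwise every $f^kZ$ is a two-point subset of some $J_j$. For large $k$ it also lies in $\partial B$, so its two angles are at most $1/6$ apart. But $f$ triples any such distance, so this cannot continue forever.

\medskip
In particular, $\{\pm v\}$ is not a cut pair. So $J_j\setminus C\cong J\setminus\{\pm v\}$ is connected. It is dense in $J_j$, and the second assertion follows.

Any two points of $C$ form a cut pair, by Lemma~\ref{lemma:ring}. Let $Y$ be any six-point set with this property. No orbit visits $C$ twice, so by the second claim all points of $Y$ visit $C$ at the same time $k$. Suppose that $k\geq1$. By repeated use of the first claim, $Y'=f^{k-1}Y$ has the same property. It misses $C$, so lies in a single $J_j$, and $fY'=C$. Let $Z\sub Y'$ be the pair with $fZ=\{c_0,c_1\}$.

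The space $J\setminus\{c_0,c_1\}$ is the union of the connected sets $J_0\setminus\{c_0,c_1\}$ and $(J_1\cup\cdots\cup J_5)\setminus\{c_0,c_1\}$, which contain $v$ and $-v$ respectively. So $J_j\setminus Z$ is a union of two connected sets, each containing one of $c_j,c_{j+1}$. Both meet $\bigcup_{i\neq j}J_i$, which is connected and misses $Z$. Hence $Z$ is not a cut pair, a contradiction. So $k=0$ and $Y=C$.
\done
\end{proof}

\begin{prooflike}{Proof of Theorem~\ref{thm:necklace}}
There are continuum many choices of $\theta$, so it suffices to show that the homeomorphism type of $J$ determines $\theta$. Let $\theta'$ be another choice, use primes for the objects belonging to it, and let $h\colon J\to J'$ be a homeomorphism.

By Lemma~\ref{lemma:cut}, $h$ maps $C$ onto $C'$ and each $J_j$ onto some $J'_i$. So
\[
h^{(j)}=f'\circ h\circ(f|_{J_j})^{-1}
\]
is again a homeomorphism $J\to J'$, and it maps $\{\pm v\}$ onto $\{\pm v'\}$. Put $h_0=h^{(0)}$, and recursively $h_{k+1}=h_k^{(j)}$, where $j$ is the index with $f^kv\in J_j$. By induction, $h_k(f^kv)=\pm f'^kv'$. Each $h_k$ maps $\{\pm v\}$ onto $\{\pm v'\}$, and so by Lemma~\ref{lemma:cut} maps $J_0\cup J_3$ onto $J'_0\cup J'_3$. By (\ref{eq:itin}), $t_k=0$ if and only if $t'_k=0$. All the digits are $0$ or $1$, so $\theta=\theta'$.
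\done
\end{prooflike}

The evidence offered for the conjecture in~\cite{SS2} was that the map $f$ ought itself to supply the equations. In these examples it does supply one, expressing $J$ as six copies of $J$. But the copies are glued at $\pm v$, and that equation does not say where in $J$ those points are. When $\theta$ is rational their orbits are finite, and Corollary~\ref{cor:gf} applies. For all but countably many $\theta$, no finite system can locate them.

\end{document}
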